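\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\oS}{\overline S}
\newcommand{\oR}{\overline R}
\newcommand{\oo}{\overline\omega}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Holes and Gorenstein toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h$-vector of a Gorenstein toric ring is unimodal when the ring is
normal, but not in general. We show that normality is needed only in low
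degrees. Over any field, if a Gorenstein toric ring with $h$-vector
$(h_0,\ldots,h_s)$ agrees with its normalization in degrees at most
$[s/2]-2$, then its $h$-vector is that of a simplicial polytope. In
characteristic two, a descent $h_{j-1}>h_j$ with $j\le s/2$ forces at least
$\binom{j+4}{3}$ holes of degree $j-2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Ac\subset\ZZ^N\times\{1\}$ be a nonempty finite set, $S$ the monoid
it generates, and $K$ a field. The \emph{toric ring} $K[S]$ is spanned by
the Laurent monomials $x^z$ with $z\in S$ and is graded by the last
coordinate. When $\Ac$ comes from the vertices of an integral polytope
$\PP\subset\RR^N$, we also write $K[\PP]$. If $d$ is the Krull dimension of
$K[S]$, then its Hilbert series is
\[
F(K[S],\lambda)=\frac{h_0+h_1\lambda+\cdots+h_s\lambda^s}{(1-\lambda)^d},
\qquad h_s\ne0 .
\]
We call $(h_0,\ldots,h_s)$ the \emph{$h$-vector} and put $g_0=1$ and
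$g_j=h_j-h_{j-1}$. The $h$-vector of a Gorenstein toric ring is symmetric.
Ohsugi and Hibi \cite{OH} record the conjecture that it is unimodal, that
is, $g_j\ge0$ for $j\le[s/2]$. Using the special simplices of Athanasiadis
\cite{Ath}, they prove this for two classes of rings attached to graphs.

The normal case is now settled. Bruns and R\"omer \cite{BR} treated
polytopes with a regular unimodular triangulation. Adiprasito, Papadakis,
Petrotou and Steinmeyer \cite{APPS} treated all normal Gorenstein toric
rings. Adiprasito, Katz, Oba, Papadakis and Petrotou \cite{AKOPP} extended
this to Gorenstein rings of characteristic two which are $F$-pure or, more
generally, $F$-wide. In the other direction, Ferroni \cite{Fer} found
normal, non-Gorenstein toric rings with nonunimodal $h$-vectors. Hibi and
Miyashita \cite{HM} found two-dimensional Gorenstein domains with
nonunimodal $h$-vectors by means of projective monomial curves.

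This leaves the question of how much normality the conjecture needs. Let
$\Lambda=\ZZ\Ac$, $C=\RR_{\ge0}\Ac$ and $\oS=C\cap\Lambda$, so that
$K[\oS]$ is the normalization of $K[S]$. The elements of $\oS\setminus S$
are the \emph{holes} of $S$. Our main result, Theorem~\ref{main}, says that
a descent $h_{j-1}>h_j$ in the first half of the $h$-vector of a Gorenstein
toric ring requires a hole of degree at most $j-2$. In particular the
conjecture holds, with all the conditions of the $g$-theorem, as soon as
there is no hole of degree at most $[s/2]-2$. Nothing is assumed about
holes of higher degree, and the ring need not be Cohen--Macaulay in
characteristic two. If $K$ has characteristic two, we show that such a
descent requires at least $\binom{j+4}{3}$ holes of degree exactly $j-2$.

The device of differentiating a square with respect to the coefficients of
generic linear forms in characteristic two is due to Papadakis and Petrotou
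\cite{PP}. It is combined with Frobenius in \cite{APPS} and \cite{AKOPP},
which are the works closest to this one. A nonnormal Gorenstein toric ring
is never $F$-pure in characteristic two (Remark~\ref{notFpure}). What we
add is Theorem~\ref{kernel}: the kernel of the Lefschetz map nevertheless
vanishes in the normalization.

These results are a partial answer. We do not know whether the bounds are
optimal. Nor do we settle unimodality for all seminormal Gorenstein toric
rings, or for Gorenstein rings with rational singularities.

\section{Holes and the canonical module}

In this section $k$ is an arbitrary field. For $X\subset\Lambda$ we write
$k[X]$ for the span of the monomials $x^z$ with $z\in X$. Let $S^\circ$ be
the set of points of $\Lambda$ in the relative interior of $C$. By the
theorems of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH},
the ring $k[\oS]$ is Cohen--Macaulay with canonical module $k[S^\circ]$.

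For a facet $\tau$ of $C$ put $S_\tau=S+\ZZ(S\cap\tau)$, and define
\[
\Omega=\{z\in\Lambda : -z\notin S_\tau\text{ for every facet }\tau\}.
\]
Let $\mm$ be the graded maximal ideal of $k[S]$. The Ishida complex
\cite[Theorem 13.24]{MS} gives
$H^d_\mm(k[S])=k[\Lambda]/\sum_\tau k[S_\tau]$. The graded dual of this
module is $k[\Omega]$. Since $H^d_\mm$ is right exact, there is a natural
isomorphism
\begin{equation}\label{duality}
H^d_\mm(M)^\vee\cong\Hom_{k[S]}(M,k[\Omega])
\end{equation}
for finitely generated graded modules $M$. This does not require $k[S]$ to
be Cohen--Macaulay.

\begin{Lemma}\label{omega}
{\rm (a)} If $z\in\Lambda$ and $2z\in\Omega$, then $z\in\Omega$. Moreover
$S^\circ\subset\Omega$.

{\rm (b)} Suppose that $K[S]$ is Gorenstein for some field $K$. Then
$\Omega=y+S$ for an element $y\in\Lambda$ of degree $d-s$, and
\[
z-y+\oS\subset S\qquad\text{for all }z\in S^\circ .
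\]
\end{Lemma}

\begin{proof}
(a) If $-z\in S_\tau$, then $-2z\in S_\tau$. The linear form defining
$\tau$ is nonnegative on $S_\tau$ and positive on $S^\circ$, which gives
the inclusion.

(b) The canonical module $K[\Omega]$ is isomorphic to $K[S](s-d)$. Being
$\Lambda$-graded and cyclic, it is generated by a monomial $x^y$ of degree
$d-s$. For $z\in S^\circ$ one has $z+\oS\subset S^\circ\subset y+S$.
\end{proof}

The conclusion of (b) concerns only the monoid $S$. We may therefore use it
in characteristic two, whatever the field $K$ is.

\begin{Remark}\label{notFpure}
Suppose that $\FF_2[S]$ is Gorenstein and $F$-pure. Then Frobenius is
injective on $H^d_\mm(\FF_2[S])$, which means that $2\Omega\subset\Omega$.
Hence $y\in S$. If $y$ lay on a facet $\tau$, then $-y$ would lie in
$S_\tau$. Thus $y\in S^\circ$, and Lemma~\ref{omega}~(b) with $z=y$ shows
that $S=\oS$.
\end{Remark}

\begin{Lemma}\label{conductor}
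Suppose that $k[S]$ is Gorenstein, and put $\cc=k[S^\circ-y]$. Then $\cc$
is an ideal of both $k[S]$ and $k[\oS]$, and $k[S]/\cc$ is zero or
Cohen--Macaulay of dimension $d-1$. Write
\[
F(k[S]/\cc,\lambda)=\frac{\sum_i p_i\lambda^i}{(1-\lambda)^{d-1}} .
\]
Then $S$ has at least $p_{s-1-i}$ holes of degree $i$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{omega}~(b), $\cc$ is a nonzero ideal of both rings. It is a
shift of $k[S^\circ]$, so it has depth $d$. Hence the quotient, if nonzero,
has depth at least $d-1$ and dimension at most $d-1$. In particular each
$p_i\ge0$.

Let $N(\lambda)=F(k[\oS],\lambda)-F(k[S],\lambda)$ be the generating
function of the holes. The reciprocity laws
\[
F(k[S],\lambda^{-1})=(-1)^d\lambda^{d-s}F(k[S],\lambda),\qquad
F(k[S^\circ],\lambda^{-1})=(-1)^dF(k[\oS],\lambda)
\]
give $F(k[S]/\cc,\lambda^{-1})=(-1)^{d-1}\lambda^{d-s}N(\lambda)$. Thus
\[
N(\lambda)=\frac{\sum_i p_{s-1-i}\lambda^i}{(1-\lambda)^{d-1}},
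\]
and the last assertion follows.
\end{proof}

\section{Generic linear forms in characteristic two}

From now on $k=\FF_2(t_{i,a})$, where the $t_{i,a}$ with $0\le i\le d$ and
$a\in\Ac$ are indeterminates. Put
\[
R=k[S],\qquad \oR=k[\oS],\qquad \omega=k[\Omega],\qquad \oo=k[S^\circ],
\]
and let $\theta_i=\sum_{a\in\Ac}t_{i,a}x^a$. Since their coefficients are
algebraically independent, $\theta_1,\ldots,\theta_d$ form a system of
parameters of $R$, and hence of $\oR$. We write
\[
J=(\theta_1,\ldots,\theta_d)R,\qquad
J^{[2]}=(\theta_1^2,\ldots,\theta_d^2)R .
\]

Choose a $k^2$-linear retraction of $k$ onto its subfield $k^2$ of squares,
and let $\rho\colon k\to k$ be its composite with the square root. Define an
additive map $\pi\colon k[\Lambda]\to k[\Lambda]$ by
\[
\pi(bx^z)=
\begin{cases}
\rho(b)\,x^{z/2}&\text{if }z\in2\Lambda,\\
0&\text{otherwise,}
\end{cases}
\qquad b\in k .
\]
Then $\pi(1)=1$ and
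\begin{equation}\label{pi}
\pi(f^2f')=f\,\pi(f')\qquad\text{for all }f,f'\in k[\Lambda].
\end{equation}
The map $\pi$ need not preserve $R$. It does preserve $\omega$, by
Lemma~\ref{omega}~(a).

\begin{Lemma}\label{derive}
If $u\in R$ and $\theta_0u\in J$, then $u^2R_n\subset J^{[2]}$ for all
$n\ge d+1$.
\end{Lemma}

\begin{proof}
Since $\theta_1\cdots\theta_dJ\subset J^{[2]}$, one has
$u^2\theta_0\theta_1\cdots\theta_d\in J^{[2]}$. Each derivation
$\partial/\partial t_{i,a}$ acts on $R$ through the coefficients. It kills
all squares, so it kills $u^2$ and preserves $J^{[2]}$. For
$a_0,\ldots,a_d\in\Ac$, apply
$\partial^{d+1}/\partial t_{0,a_0}\cdots\partial t_{d,a_d}$. The result is
$u^2x^{a_0+\cdots+a_d}\in J^{[2]}$. The monomials $x^{a_0+\cdots+a_d}$ span
$R_{d+1}$, and $R$ is generated in degree one.
\end{proof}

\begin{Lemma}\label{residue}
An element of $\oo$ of degree $d$ which lies in $J\omega$ lies in $J\oo$.
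\end{Lemma}

\begin{proof}
For a graded $R$-module $M$ consider the natural map
\[
(M/JM)_d\longrightarrow H^d_\mm(M)_0,\qquad
f\longmapsto\Bigl[\frac{f}{\theta_1\cdots\theta_d}\Bigr].
\]
It is injective for $M=\oo$, because $\theta_1,\ldots,\theta_d$ is a
regular sequence on $\oo$. So it suffices to show that
$H^d_\mm(\oo)_0\to H^d_\mm(\omega)_0$ is injective. Its source is dual to
$\oR_0$ and hence has dimension one. By \eqref{duality}, its dual is the
restriction map
\[
\Hom_R(\omega,\omega)_0\longrightarrow\Hom_R(\oo,\omega)_0 .
\]
This map is nonzero, since it sends the identity to the inclusion.
\end{proof}

\begin{Theorem}\label{kernel}
Suppose that $K[S]$ is Gorenstein. Let $u\in R_c$ with $2c<s$ and
$\theta_0u\in J$.

{\rm (a)} One has $u\in J\oR$.

{\rm (b)} If $K$ has characteristic two, then
$u=\sum_{i=1}^d\theta_iu_i$, where each $u_i$ is a linear combination of
monomials $x^z$ with $z\in\Lambda$, $\deg z=c-1$ and $2z\in S$.
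\end{Theorem}

\begin{proof}
(a) Let $z\in S^\circ$ have degree $d-c$. By Lemma~\ref{omega}~(b) the
point $2z-y$ belongs to $S$. Its degree is
\[
2(d-c)-(d-s)=d+s-2c\ge d+1 .
\]
Lemma~\ref{derive} gives $u^2x^{2z-y}\in J^{[2]}$. Multiplying by $x^y$ we
get $(ux^z)^2\in J^{[2]}\omega$. Now apply $\pi$. By \eqref{pi} and
$\pi(\omega)\subset\omega$, it follows that $ux^z\in J\omega$. As $ux^z$ is
an element of $\oo$ of degree $d$, Lemma~\ref{residue} gives
$ux^z\in J\oo$.

Since $\oR$ is Cohen--Macaulay with canonical module $\oo$, the
multiplication pairing
\[
(\oR/J\oR)_c\times(\oo/J\oo)_{d-c}\longrightarrow(\oo/J\oo)_d\cong k
\]
is perfect. We have shown that $u$ pairs to zero with a spanning set of the
second factor. Hence $u\in J\oR$.

(b) Here $R$ is Gorenstein, since this property is invariant under field
extension. Thus $R/J^{[2]}$ is an Artinian Gorenstein ring of socle degree
$s+d$. By Lemma~\ref{derive}, the class of $u^2$ annihilates the component
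of complementary degree $s+d-2c$. Hence $u^2=\sum_i\theta_i^2v_i$ with
$v_i\in R_{2c-2}$. Applying $\pi$ gives $u=\sum_i\theta_i\pi(v_i)$, and
$u_i=\pi(v_i)$ has the required form.
\end{proof}

\section{Unimodal $h$-vectors}

An \emph{$M$-sequence} is an initial segment of the Hilbert function of a
standard graded algebra. By the theorem of Billera and Lee \cite{BL}, a
symmetric sequence $(h_0,\ldots,h_s)$ for which $(g_0,\ldots,g_{[s/2]})$ is
an $M$-sequence is the $h$-vector of a simplicial $s$-polytope.

We also need two facts about a standard graded algebra $B$ over an infinite
field \cite[Section 4.2]{BH}. First, by Macaulay's theorem, if
$\dim B_j\le j$, then $\dim B_e\le\dim B_j$ for all $e\ge j$. Second, write
a positive integer as $n=\sum_{i=r}^e\binom{n_i}{i}$ with
$n_e>\cdots>n_r\ge r\ge1$, and put
$n_{\langle e\rangle}=\sum_{i=r}^e\binom{n_i-1}{i}$ and
$0_{\langle e\rangle}=0$. This is a nondecreasing function of $n$. Green's
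theorem says that
\[
\dim(B/\theta B)_e\le(\dim B_e)_{\langle e\rangle}
\]
for a general linear form $\theta$.

\begin{Theorem}\label{main}
Let $K[S]$ be a Gorenstein toric ring with $h$-vector $(h_0,\ldots,h_s)$,
and let $1\le j\le[s/2]$.

{\rm (a)} If $S$ has no hole of degree at most $j-2$, then
$(g_0,\ldots,g_j)$ is an $M$-sequence, and so $h_0\le h_1\le\cdots\le h_j$.
In particular, if $S$ has no hole of degree at most $[s/2]-2$, then the
$h$-vector of $K[S]$ is that of a simplicial $s$-polytope and is unimodal.

{\rm (b)} Suppose that $K$ has characteristic two and that $h_{j-1}>h_j$.
Then $S$ has at least $\binom{j+4}{3}$ holes of degree $j-2$. Moreover,
$2z\in S$ for some hole $z$ of that degree.
\end{Theorem}

\begin{proof}
Put $A=R/J$ and $Q=A/\theta_0A$. The Hilbert series of $R$ equals that of
$K[S]$.

(a) The module $M=\oR/R$ vanishes in degrees at most $j-2$. Write
$H_i(-)$ for Koszul homology with respect to $\theta_1,\ldots,\theta_d$.
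Since $\oR$ is Cohen--Macaulay, $H_i(R)\cong H_{i+1}(M)$ for $i\ge1$. The
component of $H_{i+1}(M)$ of degree $n$ is a subquotient of a direct sum of
copies of $M_{n-i-1}$. It therefore vanishes when $i\ge1$ and $n\le j$.
Taking Euler characteristics, we obtain
\[
\dim A_n=h_n\qquad\text{for }n\le j .
\]

Let $c\le j-1$, so that $2c<s$, and let $u\in R_c$ satisfy
$\theta_0u\in J$. By Theorem~\ref{kernel}~(a), $u=\sum_i\theta_iu_i$ with
$u_i\in\oR_{c-1}$. But $\oR_{c-1}=R_{c-1}$, so $u\in J$. Hence
$\theta_0\colon A_c\to A_{c+1}$ is injective for $c\le j-1$. It follows
that $g_n=\dim Q_n$ for $n\le j$. The last assertion follows from
\cite{BL}.

(b) Now $A$ is an Artinian Gorenstein ring with Hilbert function
$(h_0,\ldots,h_s)$. Let $U$ be the kernel of
$\theta_0\colon A_{j-1}\to A_j$. It is nonzero because $h_{j-1}>h_j$. If
every $z\in\Lambda$ of degree $j-2$ with $2z\in S$ belonged to $S$, then
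Theorem~\ref{kernel}~(b) would give $U=0$. This proves the last assertion.

Put $e=s+1-j$, so that $e>j$. Under the perfect pairing
$A_{j-1}\times A_e\to A_s$, the orthogonal complement of $U$ is
$\theta_0A_{e-1}$. Hence $\dim U=\dim Q_e$ and
\[
g_j=\dim Q_j-\dim Q_e .
\]
Let $\cc\subset R$ be the ideal of Lemma~\ref{conductor}. If
$u\in R_{j-1}$ represents an element of $U$, then Theorem~\ref{kernel}~(a)
gives
\[
u\cc\subset J\oR\,\cc=J\cc\subset J .
\]
So the image of $\cc_e$ in $A_e$ is orthogonal to $U$ and lies in
$\theta_0A_{e-1}$. Setting $E=Q/\cc Q$, we get $E_e=Q_e$. Therefore
\[
0>g_j\ge\dim E_j-\dim E_e .
\]
Macaulay's theorem now forces $\dim E_j\ge j+1$, and hence
$\dim E_e\ge j+2$.

In particular $R/\cc\ne0$. By Lemma~\ref{conductor}, the algebra
$B=R/(\cc,\theta_1,\ldots,\theta_{d-1})$ has $\dim B_e=p_e$. The algebra
$E$ is obtained from $B$ by dividing first by $\theta_d$ and then by
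$\theta_0$. At each step the coefficients of the form are algebraically
independent over a field of definition of the algebra, so Green's theorem
applies. Put
\[
n=\sum_{i=e-j}^{e}\binom{i+2}{i}.
\]
Since $e-j\ge1$, one has $(n_{\langle e\rangle})_{\langle e\rangle}=j+1$.
Thus $p_e\le n$ would imply $\dim E_e\le j+1$, which is false. Consequently
\[
p_e\ge n+1\ge 1+\sum_{i=1}^{j+1}\binom{i+2}{2}=\binom{j+4}{3}.
\]
As $e=s-1-(j-2)$, Lemma~\ref{conductor} shows that $S$ has at least $p_e$
holes of degree $j-2$.
\end{proof}

\begin{Remark}
If the convex hull of $\Ac$ is a simplex, then Theorem~\ref{main}~(b) holds
over every field. Indeed, the $d$ vertices give a system of parameters
consisting of monomials. The length of the quotient by them does not depend
on $K$, and so neither does the Cohen--Macaulay property. By Stanley
\cite[Theorem 4.4]{Sta}, a Cohen--Macaulay graded domain is Gorenstein if
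and only if its $h$-vector is symmetric. This case includes all projective
monomial curves.
\end{Remark}

Let $G$ be a finite simple graph on $\{1,\ldots,n\}$. Its \emph{stable
polytope} $\QQ_G\subset\RR^n$ is the convex hull of the indicator vectors
of the stable sets of $G$. For perfect $G$, the unimodality of the
$h$-vector of a Gorenstein ring $K[\QQ_G]$ is proved in \cite{OH}.
Theorem~\ref{main} gives information for every graph.

\begin{Corollary}
{\rm (a)} Let $\PP$ be a $(0,1)$-polytope such that $K[\PP]$ is Gorenstein.
Then $h_{j-1}\le h_j$ for $1\le j\le\min\{3,[s/2]\}$. If $s\le7$, the
$h$-vector is that of a simplicial polytope.

{\rm (b)} Let $G$ be a finite graph such that $K[\QQ_G]$ is Gorenstein.
Then $h_{j-1}\le h_j$ for $1\le j\le\min\{4,[s/2]\}$. If $s\le9$, the
$h$-vector is that of a simplicial polytope.
\end{Corollary}

\begin{proof}
(a) Every integer point of $\PP$ is a vertex, so there is no hole of degree
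at most one.

(b) It suffices to show that there is no hole of degree two. Let $z$ be an
integer point of $2\QQ_G$ and put $V_r=\{i:z_i=r\}$ for $r=0,1,2$. The
inequalities $z_i+z_{i'}\le2$ for the edges $\{i,i'\}$ show that every
neighbor of a vertex of $V_2$ lies in $V_0$. The sum of the $z_i$ along an
odd cycle of length $\ell$ is at most $\ell-1$, so $V_1$ contains no odd
cycle. Write $V_1$ as a disjoint union of stable sets $W$ and $W'$. Then
$z$ is the sum of the indicator vectors of the stable sets $W\cup V_2$ and
$W'\cup V_2$.
\end{proof}

Our last example shows that nonnormal Gorenstein rings without holes of
small degree do occur among these rings.

\begin{Example}
Let $C_5$ be the pentagon. The ring $K[\QQ_{C_5}]$ is normal and Gorenstein
with $h$-vector $(1,5,5,1)$; see \cite{HT}. For $z\in\ZZ_{\ge0}^5$, the
least real $r\ge0$ with $z\in r\QQ_{C_5}$ is
\[
\nu(z)=\max\Bigl\{z_1+z_2,\ z_2+z_3,\ \ldots,\ z_5+z_1,\
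\tfrac12(z_1+\cdots+z_5)\Bigr\}.
\]
If $\nu(z)$ is not an integer, then $\nu(z)\ge5/2$, with equality only for
$z=(1,\ldots,1)$.

Let $G$ consist of $q\ge2$ disjoint pentagons together with all edges
between different pentagons. Let $t$ denote the monomial of the empty
stable set. The ring $K[\QQ_{C_5}]$ is flat over $K[t]$, and $K[\QQ_G]$ is
the tensor product over $K[t]$ of $q$ copies of it. Hence $K[\QQ_G]$ is
Gorenstein, with
\[
h_0+h_1\lambda+\cdots+h_s\lambda^s=(1+5\lambda+5\lambda^2+\lambda^3)^q .
\]
A point $(z^{(1)},\ldots,z^{(q)},m)$ with nonnegative integer coordinates
is a hole exactly when
\[
\sum_i\nu(z^{(i)})\le m<\sum_i\lceil\nu(z^{(i)})\rceil .
\]
This requires two of the numbers $\nu(z^{(i)})$ to be nonintegral. Thus
$K[\QQ_G]$ has no hole of degree at most four, and it has exactly
$\binom q2$ holes of degree five.
\end{Example}

\end{document}
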